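# Alignment with Non-Overlapping Inversions

Claude

*Autonomous unpublished manuscript*

### Cubic Time in General, Near-Linear Time for Similar Strings

**Abstract.** We study sequence alignment with *non-overlapping inversions*. Two strings of length at most $n$ are compared using insertions, deletions, and substitutions, and disjoint fragments of the first string may be reverse-complemented beforehand, at a fixed penalty each. Schöniger and Waterman introduced this problem in 1992. Vellozo, Alves, and do Lago [WABI'06] solved it in $O(n^3)$ time, and the exponent has remained at three for twenty years.

We show that this exponent is conditionally optimal in two senses. For unit edit costs and five letters, a combinatorial $O(n^{3-\varepsilon})$-time algorithm would refute the Combinatorial Clique Hypothesis. If a 0/1 substitution matrix is part of the input, then any $O(n^{3-\varepsilon})$-time algorithm would detect four-term arithmetic progressions in truly subquadratic time. For unit costs and unrestricted algorithms, we prove a lower bound of $n^{8/3-o(1)}$ under the 3-Uniform Hyperclique Hypothesis.

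We complement these bounds with a deterministic $O(nk^5\log n)$-time algorithm for strings at distance at most $k$. The inverted fragments may be arbitrarily long and may themselves contain edits.

## 1 Introduction

The edit distance explains the differences between two sequences one letter at a time. DNA, however, also undergoes *inversions*, in which a whole fragment is cut out and reinserted on the opposite strand. One such event can turn two identical sequences into sequences at linear edit distance. The classical remedy [SW92] admits inversions as additional operations, provided that they do not overlap.

Formally, the alphabet comes with an involution called *complement*. The *inverse* $\overline S$ of a string $S$ is obtained by reversing $S$ and complementing each letter. Write $\mathrm{ed}$ for the unit-cost edit distance. For an integer penalty $\gamma\ge0$, set
$$
\mathrm{inv}_\gamma(X,Y):=\min\sum_{s}\min\bigl\{\mathrm{ed}(U_s,V_s),\ \gamma+\mathrm{ed}(\overline{U_s},V_s)\bigr\},
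$$
where the outer minimum ranges over all factorizations $X=U_1\cdots U_r$ and $Y=V_1\cdots V_r$ into possibly empty factors. We call the pairs $(U_s,V_s)$ *blocks*. A block is *inverted* if it is charged the second term. Throughout, $|X|,|Y|\le n$.

Let us recall the history of the problem. Schöniger and Waterman [SW92] gave an $O(n^6)$-time dynamic program. About a decade later, two groups obtained $O(n^4)$ time [CGL+04, LMK05]. Alves, do Lago, and Vellozo [ALV05] reached $O(n^3\log n)$ time, and then $O(n^3)$ time for bounded integer scores [VAL06].

As for lower bounds, the problem contains edit distance and thus requires $n^{2-o(1)}$ time under SETH [BI18]. We are not aware of a stronger bound. The remaining factor of $n$ might appear removable, because other cubic dynamic programs with small scores have been accelerated. In particular, RNA folding and unweighted tree edit distance take $\tilde O(n^{(3+\omega)/2})$ time [CDXZ22, NPS+25]. Our first result shows that the cubic bound for inversions is optimal among combinatorial algorithms, and it limits what algebraic methods can gain.

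**Main Theorem 1.** *Let $\varepsilon,\delta>0$. Consider the task of computing $\mathrm{inv}_\gamma(X,Y)$ for strings over five letters and $\gamma\le n^\delta$.*

*(a) No combinatorial algorithm takes $O(n^{3-\varepsilon})$ time, unless the Combinatorial Clique Hypothesis fails.*

*(b) No algorithm takes $O(n^{8/3-\varepsilon})$ time, unless the 3-Uniform Hyperclique Hypothesis fails.*

Observe that $(3+\omega)/2<8/3$ whenever $\omega<7/3$. With the recently announced bound $\omega\le9/4$ [Ope26], part (b) conditionally separates alignment with inversions from RNA folding and tree edit distance.

#### Substitution Matrices and Similar Strings

The algorithms cited above also support substitution matrices. In this setting, we obtain a cubic barrier for all algorithms.

**Main Theorem 2.** *Let insertions and deletions cost $1$, and let the input include a substitution matrix with entries in $\{0,1\}$ over $O(n)$ letters. There is a constant $\gamma$ with the following property. If alignment with inversions of penalty $\gamma$ takes $O(n^{3-\varepsilon})$ time for some $\varepsilon\in(0,1]$, then we can test in $O(u^{2-\varepsilon/2}\log u)$ time whether a set $S\subseteq\{0,\dots,u-1\}$ contains a non-constant four-term arithmetic progression.*

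Our hard instances have large distance. For ordinary edit distance, small distance has long been known to permit near-linear time [Ukk85, LV89]. With inversions, it is not enough to restrict the dynamic program to a band around the main diagonal, since an inversion can connect any two cells of the band. Nevertheless, near-linear time is possible.

**Main Theorem 3.** *Given strings $X,Y$ and integers $\gamma\ge0$ and $k\ge1$, we can deterministically compute $\mathrm{inv}_\gamma(X,Y)$, or report that it exceeds $k$, in $O(nk^5\log n)$ time.*

### 1.1 Related Work

**Inversions without Inner Edits.** Muthukrishnan and Sahinalp [MS04] compute in $O(n\log^2n)$ time the distance under pairwise disjoint substitutions and reversals. Cantone, Cristofaro, and Faro [CCF13] study pattern matching with exact non-overlapping inversions. Neither model allows insertions, deletions, or edits inside an inverted fragment.

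**Hardness from Cliques and Progressions.** Abboud, Backurs, and Vassilevska Williams [ABV18] derived lower bounds for parsing and RNA folding from clique detection. The hyperclique hypothesis is due to Lincoln, Vassilevska Williams, and Williams [LVW18]. Dudek et al. [DFG+26] proposed four-term progressions as a source of hardness and connected them to finding squares in Boolean matrices. Main Theorem 2 uses this connection; we include a proof of the version that we need.

**Approximate Periodicity.** Our algorithm uses the structural characterization of approximate occurrences by Charalampopoulos, Kociumaka, and Wellnitz [CKW20]. It also adapts an argument from approximate pattern matching [CH02, CKW20, CKW22]: a cheap alignment must match some period exactly within any sufficiently long periodic stretch. In [CKW22], this argument leaves $O(k^3)$ relevant relative shifts of two almost periodic strings.

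### 1.2 Open Problems

For unit costs and unrestricted algorithms, our results leave the exponent between $8/3$ and $3$. Main Theorem 1 also uses a slowly growing penalty, and we do not prove it for $\gamma=1$. Finally, we do not claim that the dependence on $k$ in Main Theorem 3 is optimal. In particular, we leave open whether $\tilde O(n+\mathrm{poly}(k))$ time is achievable.

### 1.3 Technical Overview

#### The HeavySquare Problem

Consider an inverted block that spans positions $x_0$ to $x_1$ in $X$ and $y_0$ to $y_1$ in $Y$. The ordinary alignment stops at $(x_0,y_0)$ and resumes at $(x_1,y_1)$, while the inverted alignment runs from $(x_1,y_0)$ to $(x_0,y_1)$. Hence, one inversion inspects all four corners of a rectangle. If we make insertions and deletions unprofitable, then this rectangle is a square. This leads to the following problem.

> **HeavySquare**
>
> **Input:** Vectors $a^{st}_x,b^{st}_y\in\{0,1\}^D$ for $s,t\in\{0,1\}$ and $x,y\in[0..N)$, and a threshold $\theta\in[1..4D]$. Vectors with other indices are zero.
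>
> A *square* is an integer tuple $(x_0,x_1,y_0,y_1)$ with $x_1-x_0=y_1-y_0\ge0$. Its *weight* is $\sum_{s,t}w^{st}(x_s,y_t)$, where $w^{st}(x,y):=\langle a^{st}_x,b^{st}_y\rangle$. It is *heavy* if its weight is at least $\theta$.
>
> **Promise:** All entries of every heavy square lie in $[0..N)$.
>
> **Output:** Whether a heavy square exists.

A square has three degrees of freedom. With a suitable choice of coordinates, any two of them are visible at a common corner, which suffices to encode cliques. For hypercliques, any three variables must be visible together. We achieve this for eight out of every nine coordinates, and we eliminate the ninth with a quadratic penalty.

**Lemma 1.1.** *Fix an integer $r\ge1$. For inputs with $\nu$ vertices, there are combinatorial $O(ND)$-time reductions to HeavySquare*

*(a) from detecting a $3r$-clique in a graph, with $N=\Theta(\nu^r)$ and $D=O(\nu^9)$; and*

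*(b) from detecting an $8r$-clique in a 3-uniform hypergraph, with $N=\Theta(\nu^{3r})$ and $D=O(\nu^{11})$.*

Next, we encode each index as a string that we call a *cell*. Comparing two complete cells always has the same cost, in either direction. The vectors matter only where an inversion cuts a cell.

**Lemma 1.2.** *Given an instance of HeavySquare, we can construct strings $X,Y$ of length $\Theta(ND\log(D+1))$ over five letters, a penalty $\gamma=O(D)$, and an integer $C$ such that $\mathrm{inv}_\gamma(X,Y)\le C$ if and only if a heavy square exists. The construction takes time linear in the length of the strings.*

Together, the two lemmas give our first theorem.

*Proof of Main Theorem 1.* We may assume $\varepsilon\le1$. For (a), the lemmas produce strings of length $O(\nu^{r+10})$. We thus detect $3r$-cliques in $O(\nu^{3r+30-r\varepsilon})$ time, which contradicts the hypothesis once $r>30/\varepsilon$. For (b), the strings have length $O(\nu^{3r+12})$. We detect $8r$-cliques in $O(\nu^{8r+32-3r\varepsilon})$ time, which contradicts the hypothesis once $r>11/\varepsilon$. In both cases, $\gamma=O(\nu^{11})$ and $n\ge\nu^r$, so $\gamma\le n^\delta$ for sufficiently large $r$ and $\nu$. ∎

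#### A Fast Algorithm for Similar Strings

We represent all cheap inversions in a sparse graph. Inversions whose optimal alignments pass through a common point, an *anchor*, share one small gadget. At every length scale and location, we show that one of two cases applies to each cheap inversion. Either it passes through one of $O(k^3)$ anchors, or its two sides can be aligned separately to a common periodic string without increasing the cost. A second gadget handles all inversions of the latter kind.

## 2 Preliminaries

#### Strings and Alignments

We write $[i..j)$ for $\{i,\dots,j-1\}$ and $S[i..j)$ for the corresponding *fragment* of a string $S$. Letters are polynomially bounded integers. A non-empty string $Q$ is *primitive* if it is not a power of a shorter string. We write $Q^\infty$ for the two-way infinite string with $Q^\infty[i]=Q[i\bmod|Q|]$. If $Q$ is primitive, then a substring of $Q^\infty$ of length at least $|Q|$ determines its starting position modulo $|Q|$.

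An alignment is a monotone path in the usual edit-distance grid. It leaves a fragment *intact* if it matches the letters of that fragment to consecutive letters of the other string. We use the following standard properties.

**Fact 2.1.** *The edit distance satisfies the triangle inequality. It is unchanged by inverting both strings and by removing a common prefix or suffix. An alignment of cost $c$ leaves all but at most $c$ members of any family of disjoint fragments intact.*

A *$k$-error occurrence* of $P$ in $S$ is a position $i$ such that $\mathrm{ed}(P,S[i..j))\le k$ for some $j$.

**Fact 2.2** ([Ukk85, LV89]). *For two strings of length at most $m$, we can compute in $O(mk)$ time all distances of value at most $k$ between their prefixes, and likewise between their suffixes. In the same time, we can find all $k$-error occurrences of one string in the other.*

**Fact 2.3** ([CKW20, Lemmas 5.21, 5.24, and 6.4 of the full version]). *Given a string $P$ of length $m$ and a positive integer $k\le m$, in $O(m+k^2)$ time we can either*

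*(a) certify that $P$ has $O(k^2)$ $k$-error occurrences in every string of length $O(m)$; or*

*(b) find a primitive string $Q$ with $|Q|\le m/(128k)$ such that $P$ is at edit distance less than $8k$ from a substring of $Q^\infty$.*

#### Hypotheses

The *Combinatorial Clique Hypothesis* (see [ABV18]) states that no combinatorial algorithm detects $h$-cliques in $\nu$-vertex graphs in $O(\nu^{h-\varepsilon})$ time, for any $h\ge3$ and $\varepsilon>0$. As usual, "combinatorial" informally excludes fast matrix multiplication. The *3-Uniform Hyperclique Hypothesis* [LVW18] asserts the same for all algorithms, 3-uniform hypergraphs, and $h\ge4$.

---

# Part I. From Cliques to Inversions

## 3 The HeavySquare Problem

In this section, we prove Lemma 1.1. It is convenient to work with vectors as indices. A *vector square* is a tuple $(x_0,x_1,y_0,y_1)$ of vectors in $[-\rho..\rho]^d$ with $x_1+y_0=x_0+y_1$. A *term at corner $st$* is an integer function of $(x_s,y_t)$ that depends on at most nine coordinates of $x_s$. We assume that terms can be evaluated in constant time.

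**Lemma 3.1.** *Let $f$ be a sum of $L$ terms with values in $[-K..K]$. Deciding whether some vector square satisfies $f\le0$ reduces, in $O(ND)$ time, to HeavySquare with $N=2(4\rho+1)^d$ and $D=O(LK\rho^9)$.*

*Proof.* Encode a vector $v$ as the number $c(v)<N/2$ whose digits in base $4\rho+1$ are the values $v[i]+\rho$. Adding two codes produces no carries. Thus, $x_1+y_0=x_0+y_1$ holds if and only if the same equation holds for the codes.

Represent $x_s$ by the index $c(x_s)+sN/2$ and $y_t$ by the index $c(y_t)+tN/2$. We call these indices *valid* for the respective roles, and we assign zero vectors to invalid indices. Squares with four valid indices correspond exactly to vector squares.

For each term $g$ at corner $st$ and each assignment to its relevant coordinates of $x_s$, reserve $2K$ positions. The vector $a^{st}$ has ones in all these positions if $x_s$ agrees with the assignment, and zeros otherwise. The vector $b^{st}$ has exactly $K-g$ ones there, where $g$ is evaluated on the assignment and $y_t$. The term thus contributes $K-g(x_s,y_t)$ to the weight.

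Finally, add $H:=2LK+1$ positions in which all vectors with valid indices have ones. A square with valid indices has weight $4H+LK-f$. Any other square loses two corners and has weight at most $2H+2LK<3H$. The threshold $\theta:=4H+LK$ yields both the equivalence and the promise. ∎

*Proof of Lemma 1.1(a).* Identify the vertices with $[0..\nu)$, and set $d:=r$ and $\rho:=\nu$. A vector square determines the three vectors
$$x_0,\qquad y_0,\qquad z:=x_1+y_0=x_0+y_1,$$
and every triple of vectors in $[0..\nu)^r$ arises in this way. Any two of the three vectors are determined by one of the corners $00$, $10$, and $01$.

For each pair among their $3r$ coordinates, create a term that is $0$ if the two values are adjacent vertices and $1$ otherwise. The terms sum to zero exactly when the coordinates form a clique. Lemma 3.1 completes the proof. ∎

*Proof of Lemma 1.1(b).* Set $d:=3r$ and $\rho:=3\nu$, and split the coordinates into $r$ groups of three. We first describe one group. For $v\in\mathbb Z^3$, write $\Sigma v$ for the sum of its coordinates.

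For every vector square, there are unique $\alpha,\beta,\eta,\zeta\in\mathbb Z^3$ with $\alpha[1]=\beta[2]=\eta[3]=0$ and
$$
x_0=\alpha+\eta,\qquad y_0=\beta+\eta,\qquad x_1=\zeta-\beta,\qquad y_1=\zeta-\alpha. \tag{1}
$$
Indeed, the first two equations determine $\alpha,\beta,\eta$ coordinate by coordinate. The third determines $\zeta$, and the fourth then follows. The eight *variables* of the group are
$$\alpha[2],\ \alpha[3],\ \beta[1],\ \beta[3],\ \eta[1],\ \eta[2],\ \zeta[1],\ \zeta[2].$$

Suppose that $\Sigma\zeta=0$. Then each corner determines three of the four vectors:

- Corner $00$ determines $\alpha,\beta,\eta$, as noted above.
- Corner $10$ gives $\beta[3]=y_0[3]$ and $\beta[1]=-\Sigma x_1-y_0[3]$. By (1), it determines $\beta,\eta,\zeta$.
- Corner $01$ gives $\alpha[3]=x_0[3]$ and $\alpha[2]=-\Sigma y_1-x_0[3]$. By (1), it determines $\alpha,\eta,\zeta$.
- Corner $11$ gives $\zeta[1]=y_1[1]$ and $\zeta[2]=x_1[2]$, and hence $\zeta[3]$. By (1), it determines $\alpha,\beta,\zeta$.

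We enforce $\Sigma\zeta=0$ by squaring, a device also used in [ALW14]. Set $\sigma:=\Sigma(x_1+y_0)=\Sigma(x_0+y_1)$. Then $\Sigma\zeta=\sigma-x_0[1]-y_0[2]$, so
$$
(\Sigma\zeta)^2=(\sigma-y_0[2])^2+\bigl(x_0[1]^2-2\sigma x_0[1]\bigr)+2x_0[1]y_0[2].
$$
The three summands are terms at corners $10$, $01$, and $00$, respectively, each of magnitude $O(\nu^2)$. We include them in $f$ for every group.

Now consider any three of the $8r$ variables. They avoid one of the four families $\alpha,\beta,\eta,\zeta$, so the formulas of a single corner apply to all three. Add a term that evaluates these formulas and equals $0$ if the resulting values form a hyperedge, and $1$ otherwise. This term involves at most three groups, that is, at most nine coordinates of $x_s$.

Altogether, $f$ is a sum of squares and indicators. Hence, $f\le0$ holds exactly when $\Sigma\zeta=0$ in every group and the $8r$ variables form a clique. Conversely, every clique yields such a vector square via (1), with all coordinates in $[-3\nu..3\nu]$. Lemma 3.1 completes the proof. ∎

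## 4 Solving HeavySquare via Inversions

In this section, we prove Lemma 1.2 and Main Theorem 2. First, we repeat every vector coordinate ten times and multiply $\theta$ by ten. From now on, $D$, $\theta$, and all weights are multiples of ten. We set
$$M:=20D,\qquad T:=4(M+3D),\qquad \gamma:=2M-2D+\theta-3.$$

### 4.1 Tests, Cells, and Placements

A *test* has a direction, *forward* or *backward*, and specifies a bit $a$ for each index $x$ and a bit $b$ for each index $y$. Its *score* on $(x,y)$ is $ab$. We use the following groups of tests.

- The group $G^{st}$ has $D$ tests, whose bits are the coordinates of $a^{st}_x$ and $b^{st}_y$. Its total score is $w^{st}(x,y)$.
- The group $\tilde G^{st}$ replaces each test $(a,b)$ of $G^{st}$ by the two tests $(a,1-b)$ and $(1-a,1)$. Its total score is $D-w^{st}(x,y)$.
- A *ramp* $R^\to$ or $R^\leftarrow$ has $M$ forward or backward tests, respectively, with $a=b=1$.

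The groups $G^{st}$ and $\tilde G^{st}$ are forward if $s=t$ and backward otherwise. We arrange $T$ tests in the order
$$
G^{00}\ \tilde G^{01}\ R^\to\ \Big|\ R^\leftarrow\ \tilde G^{00}\ G^{01}\ \tilde G^{11}\ G^{10}\ R^\leftarrow\ \Big|\ R^\to\ G^{11}\ \tilde G^{10}. \tag{2}
$$
The bars lie at one quarter and three quarters of the sequence. On every pair $(x,y)$, the forward tests score $2M+2D$ in total, and so do the backward tests.

Our alphabet consists of the complementary pairs $\mathtt A,\mathtt T$ and $\mathtt C,\mathtt G$ and a self-complementary letter $\#$. A cell has $2T$ *slots*, each holding one letter. The *mirror* of slot $u$ is $u^*:=2T-1-u$. Test number $\tau\in[0..T)$ owns slot $u=2\tau$ and its mirror, and it fills them as follows.

| direction | $X$-cell, slot $u$ | $X$-cell, slot $u^*$ | $Y$-cell, slot $u$ | $Y$-cell, slot $u^*$ |
|---|---|---|---|---|
| forward | $\mathtt A$ if $a=1$, else $\mathtt G$ | $\mathtt C$ | $\mathtt A$ if $b=1$, else $\mathtt C$ | $\mathtt A$ |
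| backward | $\mathtt T$ if $a=1$, else $\mathtt C$ | $\mathtt G$ | $\mathtt A$ | $\mathtt A$ if $b=1$, else $\mathtt C$ |

A forward comparison pairs each slot of an $X$-cell with the same slot of a $Y$-cell. A backward comparison pairs the complement of each slot with the mirror slot. By the table, the only matches occur at even slots of the $X$-cell. Slot $2\tau$ matches exactly when test $\tau$ has the direction of the comparison and $ab=1$.

Next, we surround the slots with *spacers*. Let $S_u:=\mathtt{CA}\,\mathrm{bin}(u)\,\mathtt{AG}$, where $\mathrm{bin}(u)$ is the $\lceil\log_2(2T)\rceil$-bit representation of $u$ over $\{\mathtt A,\mathtt T\}$. Slot $u$ with letter $c$ is written as $S_u\,c\,\overline{S_{u^*}}$, a string of length $B:=2\lceil\log_2(2T)\rceil+9\ge31$. A cell is the concatenation of its slots, and it has length $p:=2TB$. Note that $p/8=(M+3D)B$.

**Fact 4.1.** *The inverse of a cell has the same spacers at the same offsets as the cell itself. In a concatenation of cells, each spacer occurs only at its own offset modulo $p$.*

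*Proof.* The inverse of $S_u\,c\,\overline{S_{u^*}}$ is $S_{u^*}\,\bar c\,\overline{S_u}$, which proves the first claim. For the second, observe that every maximal fragment over $\{\mathtt A,\mathtt T\}$ is a single slot letter or the interior of a spacer. The $4T$ interiors are pairwise distinct: those of the strings $S_u$ begin with $\mathtt A$, and those of their inverses begin with $\mathtt T$. ∎

Let $X^\circ$ be the concatenation of the $X$-cells for $x\in[0..N)$. Let $Y^\circ$ be the two-way infinite concatenation of the $Y$-cells for $y\in\mathbb Z$. We define $Y$ as the fragment of $Y^\circ$ formed by the cells $y\in[-N..2N)$, and we set
$$X:=\#^{|Y|}\,X^\circ\,\#^{|Y|}.$$

**Definition 4.2.** A *forward placement* maps each cell $x$ of $X^\circ$ onto cell $x+c$ of $Y^\circ$, for a fixed integer $c$. A *backward placement* maps the inverse of each cell $x$ onto cell $c-x$. The *cost* of a placement on a fragment $U$ of $X^\circ$ is the number of mismatches between $U$ (or $\overline U$, respectively) and its image.

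Only slots can mismatch, and every placement has cost $2T-2M-2D$ on every complete cell. Consequently, the costs of two placements on the same fragment differ by at most $4T$.

### 4.2 Replacing Alignments with Placements

We now show that insertions and deletions provide almost no advantage.

**Lemma 4.3.** *Let $U$ be a fragment of $X^\circ$, let $V$ be a fragment of $Y$, and fix a direction. Set $e:=\mathrm{ed}(U,V)$ in the forward case and $e:=\mathrm{ed}(\overline U,V)$ in the backward case. There is a placement of that direction with the following properties.*

*(a) Its cost on $U$ is at most $e+2$.*

*(b) If $|U|\ge p/8$, then its cost is at most $e-M$, or it is* faithful: *both endpoints of the image of $U$ are at distance less than $p/8$ from the corresponding endpoints of $V$.*

*Proof.* By Fact 4.1, the backward case is the forward case applied to $\overline U$. We therefore consider the forward case.

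Fix an optimal alignment, and call the intact spacers of $U$ *pins*. By Fact 4.1, each pin is matched according to some placement. The pins cut the alignment into *gaps*. No spacer inside a gap is intact, and two spacers lie between any two consecutive slot letters. Hence, a gap of cost $g$ contains at most $\lfloor g/2\rfloor+1$ slot letters.

Suppose that there are no pins, and let $U$ contain $\sigma$ slot letters. Every placement costs at most $\sigma\le e/2+1$, which gives (a). If $|U|\ge p/8$, then $e-\sigma\ge\sigma-2\ge M+3D-2\ge M$, which gives (b).

Now suppose that there are pins. Call a gap *regular* if it lies between two pins with the same placement. On a regular gap of cost $g$, that placement costs at most $g$. This is clear for $g=0$, and it follows from $\lfloor g/2\rfloor+1\le g$ otherwise.

Let $E$ be the total cost of the other gaps. These are the two outer gaps and, say, $s$ inner gaps. Each of the latter changes the shift by a non-zero multiple of $p$, so $s\le E/p$. Cut $U$ after each of these $s$ gaps, and use on each part the placement of its pins. The total cost is at most $(e-E)+E/2+s+2$. Using the first placement on all parts adds at most $4Ts$. As $(4T+1)/p\le1/4$, the first placement costs at most
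$$e-E/4+2,$$
which gives (a). The endpoints of its image are within distance $E$ of those of $V$. If it is not faithful, then $E\ge p/8\ge31M$, which gives (b). ∎

### 4.3 Combining the Placements

Suppose that we cut $X^\circ$ into fragments and assign to them placements of alternating directions. For a placement $\pi$ and a position $i$, let $\mathrm{pre}(\pi,i)$ be the number of slots that $\pi$ matches in $X^\circ[p\lfloor i/p\rfloor..i)$. The *gain* of a cut at position $i$, with placement $\pi$ on its left and $\pi'$ on its right, is $\mathrm{pre}(\pi,i)-\mathrm{pre}(\pi',i)$. Since all complete cells have the same cost, the total cost of the placements equals
$$
C_0-\sum_{\text{cuts}}\text{gain},\qquad\text{where } C_0:=N(2T-2M-2D). \tag{3}
$$

A cut is *opening* if it switches from forward to backward, and *closing* otherwise. An opening cut is *good* if its offset modulo $p$ is within $MB$ of $p/4$. A closing cut is *good* if its offset is within $MB$ of $3p/4$. All other cuts are *bad*. Recall that $MB\le p/8$.

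**Lemma 4.4.** *Consider a cut in cell $x$, and suppose that its forward and backward placements map this cell to cells $y$ and $y'$, respectively.*

*(a) A good opening cut gains at most $M-D+w^{00}(x,y)+w^{01}(x,y')$, with equality at offset $p/4$.*

*(b) A good closing cut gains at most $M-D+w^{11}(x,y)+w^{10}(x,y')$, with equality at offset $3p/4$.*

*(c) Every cut gains at most $M+D$, and every bad cut gains at most $M-8D$.*

*Proof.* Consult (2). The ramps contribute at most $M$ to the gain, with equality at the respective bar. At a bad cut, they contribute at most $M/2$.

The other tests before a good opening cut contribute $w^{00}(x,y)-(D-w^{01}(x,y'))$. Those before a good closing cut contribute $(D+w^{10}(x,y'))-(2D-w^{11}(x,y))$. This proves (a) and (b), and it bounds the gain of good cuts by $M+D$. At any cut, the tests outside the ramps contribute at most $2D$. Thus, a bad cut gains at most $M/2+2D=M-8D$. ∎

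We are now ready to verify the reduction.

*Proof of Lemma 1.2.* Set $C:=2|Y|+C_0-3$.

Suppose that $(x_0,x_1,y_0,y_1)$ is a heavy square. Invert the fragment $X^\circ[x_0p+p/4\,..\,x_1p+3p/4)$ and align it by the backward placement with $c=x_0+y_1$. Align the rest of $X^\circ$ by the forward placement with $c=y_0-x_0$. The three images are consecutive and, by the promise, lie within $Y$. The letters $\#$ absorb the remaining prefix and suffix of $Y$ at a total cost of $2|Y|$; this padding follows [BI18]. By (3) and Lemma 4.4,
$$\mathrm{inv}_\gamma(X,Y)\le2|Y|+C_0+\gamma-(2M-2D+\theta)=C.$$

For the converse, suppose that all squares have weight at most $\theta-10$, and take an optimal factorization. We may assume that every inverted block contains a letter of $X^\circ$. By merging ordinary blocks and inserting empty ones, we may further assume that $r+1$ ordinary blocks alternate with $r$ inverted blocks.

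From each block, remove the letters $\#$ together with the corresponding prefix or suffix of its optimal alignment. This removes a total cost of at least $2|Y|$. Apply Lemma 4.3 to each of the remaining $2r+1$ pairs of fragments. We obtain alternating placements, with one opening cut and one closing cut per inverted block. Call an inverted block *clean* if both its cuts are good and the placements of the block and of its two neighbors are faithful.

**Claim 4.5.** *The two cuts of a clean block gain at most $\gamma-7$ in total.*

*Proof.* Let the cuts lie in cells $x_0\le x_1$. Good cuts are interior to $X^\circ$, so nothing was removed from the block or from the adjoining ends of its neighbors. Let its $Y$-part start in cell $y_0$ and end in cell $y_1$.

Every placement maps a good cut to a position at distance at least $p/8$ from all cell boundaries. By faithfulness, the left neighbor therefore maps cell $x_0$ to $y_0$, and the right neighbor maps $x_1$ to $y_1$. Likewise, the backward placement maps $x_1$ to $y_0$ and $x_0$ to $y_1$. In particular, $x_1+y_0=x_0+y_1$, so the four indices form a square. By Lemma 4.4, the total gain is at most $2M-2D+\theta-10=\gamma-7$. ◁

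Define a *defect* to be a bad cut or a fragment of length at least $p/8$ whose placement is not faithful.

**Claim 4.6.** *Every inverted block that is not clean can be assigned to a defect, with at most two blocks per defect.*

*Proof.* If the block has a bad cut, assign it to that cut. Otherwise, the block or one of its two neighbors has an unfaithful placement. If that fragment has length at least $p/8$, then it is a defect. If it is shorter, then one of its ends is a good cut, so its other end is neither an end of $X^\circ$ nor a good cut of the opposite kind. That end is therefore a bad cut. Each defect is chosen only by the inverted block to which it belongs or by an inverted block next to it, and hence at most twice. ◁

We now add up the costs using (3). For a block that is not clean, budget a gain of $M+D$ per cut. Its penalty minus this budget is $\theta-3-4D\ge7-4D$. Each defect provides a surplus of at least $8D$: a bad cut falls short of its budget by $9D$, and Lemma 4.3(b) improves on Lemma 4.3(a) by more than $M$. By Claim 4.6, the surplus pays $4D$ for every block that is not clean. Together with Claim 4.5, this yields
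$$
\mathrm{inv}_\gamma(X,Y)\ge2|Y|+C_0-2(2r+1)+7r\ge2|Y|+C_0-2>C. \qquad ∎
$$

### 4.4 A Cubic Barrier for Substitution Matrices

A substitution matrix lets us replace inner products by arbitrary tables.

*Proof of Main Theorem 2.* Consider four tables $f^{st}:[0..N)^2\to\{0,1\}$, extended by zero. We wish to detect a square with $f^{st}(x_s,y_t)=1$ for all $s,t$.

Use the construction above with $D=10$, $w^{st}=10f^{st}$, and $\theta=40$. Let the tests of $G^{st}$ score $f^{st}(x,y)$. Let half of the tests of $\tilde G^{st}$ score $1-f^{st}(x,y)$, and let the other half score zero. To realize these scores, give every slot of every cell a fresh letter with a fresh complement. Distinct letters have substitution cost $0$ exactly when they are compared by a test that should score, in that test's direction.

Sections 4.2 and 4.3 use only the spacers and the total scores of the groups, so they apply unchanged. The strings have length $O(N)$, the matrix has size $O(N^2)$, and $\gamma$ is constant. Thus, we can detect such squares in $O(N^{3-\varepsilon})$ time.

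It remains to reduce progressions to squares. Set $\nu:=\lceil\sqrt u\rceil$. For any square and any integer $\lambda$, the numbers
$$
\begin{aligned}
&(\nu-1)x_0+(2\nu+4)y_0+\lambda, &&\nu x_1+(2\nu+2)y_0+\lambda,\\
&(\nu+1)x_0+2\nu y_1+\lambda, &&(\nu+2)x_1+(2\nu-2)y_1+\lambda
\end{aligned}
$$
form a progression with difference $\nu(x_1-x_0)+x_0-2y_0$. Each of them depends on only one corner.

Conversely, consider a progression in $[0..u)$ with first term $v$ and positive difference $\nu d+c$, where $c\in[0..\nu)$. Write $v-(\nu-1)c=(4\nu+2)y_0+\lambda$ with $\lambda\in[0..4\nu+2)$. Then the progression arises from the square with $x_0=2y_0+c$ and side length $d$. All entries of this square lie in $[-2\nu..4\nu]$, so shifting them by $2\nu$ gives $N=6\nu+1$.

For each $\lambda$, let the four tables test whether the four numbers belong to $S$. To exclude constant progressions, we also try all $O(\log u)$ ways of prescribing opposite values for one bit of the first two numbers. The total time is $O(\nu^{4-\varepsilon}\log u)=O(u^{2-\varepsilon/2}\log u)$. ∎

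---

# Part II. Similar Strings

## 5 Representing Inversions by Hubs

Fix an instance of Main Theorem 3, and set $Z:=\overline Y$ and $\hat\jmath:=|Y|-j$. Every block costs at least the difference of its two lengths. Hence, a solution of cost at most $k$ uses only grid vertices $(i,j)$ with $|i-j|\le k$. We start from this band of the edit-distance grid, which has size $O(nk)$.

An *inversion* from $(i',j')$ to $(i,j)$, where $i'\le i$ and $j'\le j$, costs
$$\gamma+\mathrm{ed}(U,V),\qquad\text{where } U:=X[i'..i)\text{ and }V:=Z[\hat\jmath..\hat\jmath').$$
It is *cheap* if both vertices lie in the band, $U$ is non-empty, and $\mathrm{ed}(U,V)\le k$.

A *hub* is an extra vertex with edges from and to the band. It is *sound* if every two-edge path through it connects the ends of an inversion and weighs at least as much as that inversion costs. It *covers* an inversion if such a path has exactly the cost of the inversion. Our goal is to cover all cheap inversions by sound hubs.

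Every non-empty fragment $U$ of $X$ contains a fragment $P=X[x..x+m)$ such that $m$ is a power of two, $m$ divides $x$, and $|U|<4m$. We call a cheap inversion with this property *local to $P$*. It suffices to prove the following statement.

**Lemma 5.1.** *For each such fragment $P$, we can construct in $O(mk^5)$ time sound hubs that cover all inversions local to $P$.*

*Proof of Main Theorem 3.* For each of the $O(\log n)$ values of $m$, there are at most $n/m$ fragments $P$. Lemma 5.1 thus produces a graph with $O(nk^5\log n)$ edges. By soundness, the distance from $(0,0)$ to $(|X|,|Y|)$ is at least $\mathrm{inv}_\gamma(X,Y)$. Since all cheap inversions are covered, equality holds if $\mathrm{inv}_\gamma(X,Y)\le k$. The weights are non-negative integers, so Dijkstra's algorithm with $k+1$ buckets computes all distances up to $k$ in linear time. ∎

For the remainder of this part, we fix $P$. Only the $O(mk)$ band vertices with $|i-x|\le4m$ are relevant; we call them *local*. We restrict $X$ and $Z$ to the corresponding windows, which have lengths $O(m)$ and $O(m+k)$, while keeping the original indices.

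Our first gadget handles alignments through a given point.

**Lemma 5.2** (`Anchor`$(a,b)$). *Given positions $a$ in $X$ and $b$ in $Z$, we can construct in $O(mk^2)$ time sound hubs that cover every local inversion with an optimal alignment through $(a,b)$.*

*Proof.* The hubs are pairs $[i',i]$ with $i'\le a\le i$. For local vertices with $\hat\jmath\le b\le\hat\jmath'$, add the following edges whenever the indicated edit distance is at most $k$:
$$
\begin{aligned}
(i',j')\to[i',i]&\quad\text{of weight }\gamma+\mathrm{ed}(X[a..i),Z[b..\hat\jmath')),\\
[i',i]\to(i,j)&\quad\text{of weight }\mathrm{ed}(X[i'..a),Z[\hat\jmath..b)).
\end{aligned}
$$
A two-edge path weighs $\gamma$ plus the cost of the best alignment through $(a,b)$. This proves soundness and coverage.

Each local vertex receives $O(k)$ edges, since strings at distance at most $k$ differ in length by at most $k$. For the same reason, $i'+i$ takes $O(k)$ values, so the hubs fit in an array of size $O(mk)$. Fact 2.2 supplies the weights. ∎

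Our second gadget handles alignments that factor through a periodic string. Let $Q$ be a string of length $q\le m$. We say that $W=Q^\infty[u..v)$ *mediates* an inversion if
$$\mathrm{ed}(U,W)+\mathrm{ed}(V,W)\le\mathrm{ed}(U,V).$$

**Lemma 5.3** (`Mediator`$(a,\alpha,b,\beta)$). *Given positions $a$ in $X$ and $b$ in $Z$ and residues $\alpha,\beta\in[0..q)$, we can construct in $O(mk^3)$ time sound hubs with the following property. They cover every local inversion that is mediated by some $W$ such that optimal alignments of $U$ and $V$ onto $W$ take $a$ and $b$ to positions of $Q^\infty$ congruent to $\alpha$ and $\beta$ modulo $q$.*

*Proof.* Each hub is labeled by an integer and a residue modulo $q$. For each local vertex $(i',j')$ with $i'\le a$ and $\hat\jmath'\ge b$, and for $u\le\alpha$ and $v'\ge\beta$, add an edge to the hub $[u+v',\,u\bmod q]$ of weight
$$\gamma+\mathrm{ed}(X[i'..a),Q^\infty[u..\alpha))+\mathrm{ed}(Z[b..\hat\jmath'),Q^\infty[\beta..v')).$$
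For each local vertex $(i,j)$ with $i\ge a$ and $\hat\jmath\le b$, and for $v\ge\alpha$ and $u'\le\beta$, add an edge from the hub $[v+u',\,u'\bmod q]$ of weight
$$\mathrm{ed}(X[a..i),Q^\infty[\alpha..v))+\mathrm{ed}(Z[\hat\jmath..b),Q^\infty[u'..\beta)).$$
We keep an edge only if both its edit distances are at most $k$. This leaves $O(k^2)$ edges per local vertex. The first label of a hub is within $3k$ of $\alpha+\beta+|Y|-a-b$, so there are $O(kq)$ hubs. Fact 2.2 supplies the weights.

If two edges meet at a hub, then $v-u=v'-u'$ and $u\equiv u'\pmod q$. Hence, $Q^\infty[u..v)=Q^\infty[u'..v')$, and the triangle inequality proves soundness.

For coverage, shift the two alignments onto $W$ by multiples of $q$ so that they pass through $(a,\alpha)$ and $(b,\beta)$. Their four halves specify two edges that meet at a hub. These edges have total weight $\gamma+\mathrm{ed}(U,W)+\mathrm{ed}(V,W)\le\gamma+\mathrm{ed}(U,V)$. ∎

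## 6 Covering All Local Inversions

### 6.1 Runs and Critical Points

Fix a primitive string $Q$ of length $q$. A *run* is a maximal fragment of length at least $2q$ that is a substring of $Q^\infty$. Distinct runs share fewer than $q$ letters. Consequently, each position lies in at most two runs, even if we count the endpoints of a run as lying in it.

**Lemma 6.1.** *Suppose that a fragment is a concatenation of $t$* pieces, *each a single letter or a substring of $Q^\infty$. Then it touches at most $2(t+1)$ runs.*

*Proof.* By maximality, no run lies strictly inside a piece. Each run that touches the fragment therefore contains one of the $t+1$ boundaries of the pieces. ∎

A point $(a,b)$ is *synchronized at phase $\varphi$* if
$$X[a-2q..a)=Z[b-2q..b)=Q^\infty[\varphi-2q..\varphi).$$
These two fragments lie in unique runs, whose right ends we denote by $a^+$ and $b^+$. Set $\Lambda:=2q(k+1)$. The point is *critical* if one of the values $a^+-a$ and $b^+-b$ is zero and the other is less than $\Lambda$.

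Each pair of runs has only $O(k)$ critical points. Indeed, once one coordinate is fixed at the end of its run, primitivity determines the other modulo $q$. The next lemma shows that an alignment can be mediated until it reaches a critical point.

**Lemma 6.2.** *Let $(a_0,b_0)$ be synchronized at phase $\varphi_0$, and suppose that $e:=\mathrm{ed}(X[a_0..i),Z[b_0..z))\le k$. There are a point $(a,b)$ with $a_0\le a\le i$ and $b_0\le b\le z$ and a string $W=Q^\infty[\varphi_0..\varphi)$ such that*
$$
\mathrm{ed}(X[a_0..a),W)+\mathrm{ed}(Z[b_0..b),W)+\mathrm{ed}(X[a..i),Z[b..z))\le e, \tag{4}
$$
*and $(a,b)$ is critical or equal to $(i,z)$.*

*Proof.* Start with $(a,b,\varphi)=(a_0,b_0,\varphi_0)$. We maintain (4) and, until we stop, the condition that $(a,b)$ is synchronized at phase $\varphi$.

Each step follows an initial part of an optimal alignment of $X[a..i)$ onto $Z[b..z)$. One of the two strings that it consumes is a substring of $Q^\infty$ starting at $\varphi$, and we append that string to $W$. The first two summands of (4) then grow in total by at most the cost of the step, while the third shrinks by exactly that cost. Thus, every step preserves (4).

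First, advance both coordinates by $\min\{a^+-a,\ b^+-b,\ i-a,\ z-b\}$. This consumes a common prefix, so it is a valid step by Fact 2.1. If now $a=i$ or $b=z$, then one of the remaining strings is empty. We step to $(i,z)$ and stop. We also stop if $(a,b)$ is critical.

Otherwise, by symmetry, we may assume that $a=a^+$ and $b^+-b\ge\Lambda$. In particular, $Z[b..b+\Lambda)=Q^\infty[\varphi..\varphi+\Lambda)$. If $z\le b+\Lambda$, we step to $(i,z)$, append $Z[b..z)$, and stop.

In the remaining case, split $Z[b..b+\Lambda)$ into $k+1$ fragments of length $2q$. An optimal alignment leaves one of them intact. We step to the end of that fragment and append the consumed part of $Z$. The new point is synchronized at the new phase, and we repeat. As $a+b$ increases in each repetition, the process terminates. ∎

By reversing all strings, we obtain *leftward* versions of synchronized points, critical points, and Lemma 6.2.

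### 6.2 Combining the Gadgets

*Proof of Lemma 5.1.* Consider a local inversion and an optimal alignment $\mathcal A$ of $U$ onto $V$. It aligns $P$ with a fragment $P'$ of $Z$ at distance at most $k$. In particular, $\mathcal A$ passes through $(x,b)$ for some $k$-error occurrence $b$ of $P$.

If $m<k$, then the window of $Z$ has only $O(k)$ positions. If Fact 2.3 returns case (a), then it has $O(k^2)$ occurrences, which we find using Fact 2.2. In either case, we call `Anchor`$(x,b)$ for all candidates $b$, in $O(mk^4)$ total time.

We may thus assume that Fact 2.3 returns a primitive string $Q$ with $m\ge128kq$. Since $|P'|\ge m-k\ge m/2$, the fragment $P'$ contains $P'':=Z[z_0..z_0+m/4)$ for some multiple $z_0$ of $m/4$. We try all $O(1)$ values of $z_0$ in the window. For each value, we build the following gadgets.

**Anchors.** In $X$, select the first $46k$ runs that end at or after $x$ and the last $46k$ runs that end before $x$. Select runs of $Z$ in the same way with respect to $z_0$. For every pair of selected runs, call `Anchor` on all its critical points, in both directions. These $O(k^3)$ calls take $O(mk^5)$ time.

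The runs themselves can be found in $O(m)$ time. We scan for the $O(m/q)$ maximal fragments with period $q$ and length at least $2q$, and we test in $O(q)$ time whether each of them contains $Q$.

**Mediators.** Call $\alpha\in[0..q)$ *admissible* for a string $S$ if $\mathrm{ed}(S,Q^\infty[\alpha..v))\le k$ for some $v$. Suppose that $|S|\ge(2k+1)q$. Then any two such alignments leave a common fragment of length $q$ intact. By primitivity, their starting positions differ by at most $2k$ modulo $q$. Hence, each of $P$ and $P''$ has at most $4k+1$ admissible residues, and Fact 2.2 finds them in $O(mk)$ time.

We call `Mediator`$(x,\alpha,z_0,\beta)$ for all $\alpha$ admissible for $P$ and all $\beta$ admissible for $P''$. These $O(k^2)$ calls take $O(mk^5)$ time.

**Correctness.** The string $P$ contains $32k$ disjoint fragments of length $4q$. Fewer than $9k$ of them fail to be intact under $\mathcal A$ or under the alignment from Fact 2.3(b). Pick a fragment that is intact under both. Its midpoint gives a point $(a_0,b_0)$ on $\mathcal A$, with $a_0$ in $P$ and $b_0$ in $P'$, that is synchronized in both directions at the same phase. Apply Lemma 6.2 from this point toward both ends of the inversion.

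Suppose that one application stops at a critical point $(a,b)$. By (4) and the triangle inequality, this point lies on an optimal alignment of $U$ onto $V$. We check that its runs were selected.

A string within $c$ edits of a substring of $Q^\infty$ splits into at most $2c+1$ pieces. Both $P$ and $P'$ are within $9k$ edits of such a substring. By (4), the fragments between $a_0$ and $a$ and between $b_0$ and $b$ are within $k$ edits of one. Hence, the fragments between $x$ and $a$ and between $z_0$ and $b$ each split into at most $22k$ pieces. By Lemma 6.1, each touches at most $46k$ runs. Thus, both runs of $(a,b)$ were selected, and `Anchor`$(a,b)$ covers the inversion.

Otherwise, both applications reach the ends of the inversion. Their strings meet at the same phase, so they concatenate to a substring $W$ of $Q^\infty$. Adding the two instances of (4) shows that $W$ mediates the inversion. Optimal alignments of $U$ and $V$ onto $W$ cost at most $k$, so they take $x$ and $z_0$ to residues admissible for $P$ and $P''$, respectively. The corresponding call to `Mediator` covers the inversion. ∎
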